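\documentclass[manuscript,screen,nonacm]{acmart}
\usepackage{stmaryrd}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\pskip}{\textmd{skip}}
\newcommand{\evo}{\langle \dot{\vec x}=\vec e\,\&\,B\rangle}
\newcommand{\intr}{\evo \unrhd \talloblong_{i\in I}(ch_i{*}\rightarrow c_i)}
\newcommand{\IFE}{\textrm{if}\ B\ \textrm{then}\ c_1\ \textrm{else}\ c_2}
\newcommand{\spec}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rdy}{\mathit{rdy}}
\newcommand{\var}{\mathit{var}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\define}{\ \widehat{=}\ }
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Flow}{\mathsf{Flow}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\blocked}{\mathsf{block}}
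\newcommand{\CI}{\mathrm{CI}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\dL}{d$\mathcal{L}$}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\ \textrm{#1}}

\begin{document}

\title{A Short Proof of Relative Completeness for Generalized Hybrid Hoare Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized hybrid Hoare logic (HHL) of Zhan, Jin, Zhan, Wang and Guelev
specifies communicating hybrid processes by assertions on traces. Its main
theorem states that it is complete relative to the first-order theory of
differential equations (FOD), and also relative to its discrete fragment. In
this paper, we give a short, self-contained proof of both parts. One formula
about concatenation defines loops, trace synchronization and Euler polygons.
One universal set translates all assertions into FOD. One postcondition,
``the state differs from a given point'', suffices for discretization. For
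parallel processes, the original proof treats preconditions that are
conjunctions of conditions on the components. We show that the rules reach no
further than this, and that both parts hold for all valid triples once the
usual rule for existential preconditions is added.
\end{abstract}

\keywords{Hybrid systems, hybrid Hoare logic, Hybrid CSP, relative
completeness, expressiveness}

\maketitle

\section{Introduction}

\emph{Hybrid systems} mix discrete control with evolution along ordinary
differential equations (ODEs), and they often consist of components that
exchange messages. Hybrid CSP (HCSP)~\cite{He94,ZWR96} is a process algebra for
such systems. Zhan \emph{et al.}~\cite{HHL} gave a compositional Hoare logic
for it, called HHL, whose assertions describe the current state and the trace
of past events. No effective calculus can prove all valid triples, so the
adequacy of the rules is measured by relative completeness~\cite{Cook78}.

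The main theorem of~\cite{HHL} has a continuous part, with an oracle for the
first-order theory of differential equations (FOD), and a discrete part, with
an oracle for assertions that do not mention ODEs. Most of the work in its
proof lies in two places.
\begin{itemize}
\item The continuous part builds several layers of codes: for sequences of
reals, for trajectories (by numbering the ODEs), for parallel trajectories (by
trees), for traces, and for derivations of the synchronization relation. The
precondition of a loop is given as an infinite family of formulas, which still
has to be turned into one formula.
\item The discrete part puts a distance on traces and proves two
discretization axioms for open predicates, one of which must detect the moment
when an evolution leaves its domain. Other predicates are then taken to be
semialgebraic and are decomposed into open and closed pieces.
\end{itemize}

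In this paper, we replace these constructions by three observations.
\begin{itemize}
\item \emph{Traces already provide finite sequences.} A single formula defines
reflexive transitive closure from concatenation (Lemma~\ref{lem:closure}).
Loops, synchronization and Euler polygons are three instances of it.
\item \emph{A trace is determined by its graph}, which is a countable union of
closed sets in a fixed Euclidean space. FOD can quantify over all such sets
(Lemma~\ref{lem:universal}). Hence one layer of coding is enough, and it does
not depend on the ODEs of the process.
\item \emph{Only one postcondition has to be discretized.} A solution reaches
$\vec b$ exactly when it violates the open condition $\vec x\neq\vec b$. This
eliminates ODEs from every formula, with no distance on traces, no boundary
detection and no normal form for predicates.
\end{itemize}
We use no lemma of~\cite{HHL} and no earlier completeness or coding theorem.
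From analysis we take one textbook fact~\cite{Walter98}: a locally Lipschitz
ODE on $\RR^k$ has a unique maximal forward solution from each point, its
domain is an interval $[0,T)$, and the solution is unbounded if $T<\infty$.

The statement needs one clarification. The theorem of~\cite{HHL} is worded for
every valid triple, but for parallel processes its proof treats only
preconditions that are conjunctions of conditions on the components. We call
these \emph{split}. With the printed rules the unrestricted wording is false
(Sect.~\ref{sec:scope}). Theorems~\ref{thm:continuous} and~\ref{thm:discrete}
therefore give completeness of the printed rules for all sequential triples and
all split parallel triples, which is best possible by
Proposition~\ref{prop:exact}. They also give completeness for all triples after
one standard rule is added.

\subsection{Related Work}
Our induction over processes is that of Cook~\cite{Cook78}. As in~\cite{HHL},
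which builds on Soundararajan~\cite{Sound84}, it uses weakest preconditions for
sequential processes and strongest postconditions for parallel ones. Naming
initial values by logical variables goes back to Gorelick~\cite{Gorelick75}.
Representing sequences by concatenation with separators is due to
Quine~\cite{Quine46}, and it is well known that finite sequences make an
assertion language expressive~\cite{TZ88}. Universal sets are a classical tool
of descriptive set theory~\cite{Mosch09}.

Platzer proved that differential dynamic logic (\dL) is complete relative to
FOD~\cite{Platzer08} and relative to its discrete fragment~\cite{Platzer12}. We
borrow from him the definition of integers and digits by ODEs, and the Euler
characterization of open conditions. Abou El Wafa and
Platzer~\cite{AP22,AP25} handle arbitrary postconditions through reachability
between two points, for which they introduce a fixpoint axiom. We pass through
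the same relation, but obtain it from an axiom that HHL already has.

The closest result after~\cite{HHL} is by Brieger, Mitsch and
Platzer~\cite{BMP24}, for a dynamic logic of communicating hybrid programs.
They first prove completeness relative to FOD with traces and then remove the
traces, and we follow this order. Their calculus is different, their traces do
not record trajectories, and they add axioms that make the encoding provable
inside the calculus. Here, as in~\cite{HHL}, the encoding is the interface to
the oracle. The later prover HHLPar~\cite{HHLPar} gives up completeness in
favour of automation. Our contribution is the way the known tools above are
combined to shorten the proof for HHL, together with the exact scope of its
parallel rule.

Sects.~\ref{sec:hcsp}--\ref{sec:hhl} recall HCSP, its semantics and HHL. The
proof occupies Sects.~\ref{sec:continuous} and~\ref{sec:discrete}, and
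Sect.~\ref{sec:conclusion} concludes.

\section{HCSP}\label{sec:hcsp}

Fix a set $V$ of $n$ real program variables and a finite nonempty set of
channels, large enough for the triple to be proved. Processes are generated by
\[
\begin{array}{lll}
c &::=& \pskip \mid x:=e \mid ch?x \mid ch!e \mid \evo \mid\\
  &   & c_1;c_2 \mid c_1\sqcup c_2 \mid c^* \mid \IFE \mid \intr\\
pc&::=& c \mid pc_1\|_{cs}pc_2 .
\end{array}
\]
Here $I$ is finite, $ch_i{*}$ is an input or an output, and $cs$ is a set of
channels. The processes $c$ are \emph{sequential}, those in the first line are
\emph{atomic}, and those of the form $pc_1\|_{cs}pc_2$ are \emph{parallel}.
From now on $c$ may denote any process.

Expressions are built from variables, constants, $+$, $-$, $\cdot$ and any
further real functions fixed in advance. The same expressions are available in
all logics below. Right sides of ODEs are locally Lipschitz, and a variable
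without an equation has derivative $0$. Each sequential component, together
with its subprocesses, owns a set of variables that includes those occurring in
it. Different components own disjoint sets. We write $\var(c)$ for the
variables owned by $c$, and $\vec x$ for the list of them. The norm
$\|\cdot\|$ is the maximum norm.

\section{Operational semantics}\label{sec:semantics}

A \emph{trajectory} over $X\subseteq V$ is a continuous map $p$ into $\RR^X$
whose domain is an interval with least element $0$. We write
$p_{\vec a,\vec e}$ for the maximal solution of $\dot{\vec x}=\vec e$ from
$\vec a$, and $I_{\vec a}=p_{\vec a,\vec 0}$ for the constant trajectory. The
shift $p(\cdot+d)$ is defined for $d\in\dom p$. The merge $p_1\uplus p_2$ of
trajectories over disjoint sets is defined on their common domain.

A \emph{trace} is a finite sequence of events. The empty trace is $\epsilon$,
and concatenation is written by juxtaposition. The events are:
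\begin{itemize}
\item communications $\langle ch\triangleright,v\rangle$, where $v\in\RR$ and
$\triangleright$ is $?$, $!$ or absent;
\item waits $\langle d,p,\rdy\rangle$, where $0<d\le\infty$, $\rdy$ is a set of
channel directions, and $p$ is defined at all real times in $[0,d]$; only the
restriction of $p$ to these times is recorded;
\item the deadlock mark $\delta$.
\end{itemize}

\paragraph{Trace synchronization}
The relation $u_1\|_{cs}u_2\Downarrow u$ is the least set of triples
$(u_1,u_2,u)$ that contains the \emph{initial} triples
$(\epsilon,\epsilon,\epsilon)$ and
$(\langle ch\triangleright,v\rangle u_1,\epsilon,\delta)$ for $ch\in cs$, and
is closed under the following \emph{steps}. Mirror images are included
throughout.
\[
\begin{array}{rcll}
(u_1,u_2,u)&\mapsto&(\langle ch!,v\rangle u_1,\ \langle ch?,v\rangle u_2,\
  \langle ch,v\rangle u)&\text{if } ch\in cs\\
(u_1,u_2,u)&\mapsto&(\langle ch\triangleright,v\rangle u_1,\ u_2,\
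  \langle ch\triangleright,v\rangle u)&\text{if } ch\notin cs\\
(u_1,\epsilon,u)&\mapsto&(\omega_1u_1,\ \epsilon,\ \omega_1u)\\
(u_1,u_2,u)&\mapsto&(\omega_1u_1,\ \omega_2u_2,\ \omega u)&\text{if } d_1=d_2\\
(\omega_1'u_1,u_2,u)&\mapsto&(\omega_1u_1,\ \omega_2u_2,\ \omega u)
  &\text{if } d_1>d_2
\end{array}
\]
Here $\omega_i=\langle d_i,p_i,\rdy_i\rangle$,
$\omega_1'=\langle d_1-d_2,p_1(\cdot+d_2),\rdy_1\rangle$ and
$\omega=\langle d_2,p_1\uplus p_2,(\rdy_1\cup\rdy_2)-cs\rangle$. The last two
steps require that $\rdy_1$ and $\rdy_2$ do not hold opposite directions of one
channel.

\paragraph{Big-step semantics}
A \emph{configuration} $z=(\vec x,\gamma)$ consists of a state and a history
trace. We present the big-step rules of~\cite{HHL} as a relation $\sem{c}$
between configurations $z$ and $z'$. With $p=p_{\vec x,\vec e}$, the elementary
relations are
\[
\begin{array}{rcl}
?B &\define& B\wedge z'=z\\
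\sem{x:=e} &\define& z'=(\vec x[e/x],\ \gamma)\\
\com(ch!e) &\define& z'=(\vec x,\ \gamma\langle ch!,e\rangle)\\
\com(ch?x) &\define& \exists v.\ z'=(\vec x[v/x],\ \gamma\langle ch?,v\rangle)\\
\blocked(\rdy) &\define&
  z'=(\vec x,\ \gamma\langle\infty,I_{\vec x},\rdy\rangle)\\
\wait(\vec e,B,\rdy) &\define& z'=z\ \vee\ \exists d>0.\
  (\forall t\in[0,d).\,B[p(t)/\vec x])\wedge
  z'=(p(d),\ \gamma\langle d,p,\rdy\rangle),
\end{array}
\]
where the last equation includes the requirement $d\in\dom p$. Write $;$ for
composition of relations and ${}^*$ for reflexive transitive closure. In a
ready set, $ch{*}$ stands for its direction. Then
\[
\begin{array}{c}
\sem{\pskip}={?\mathsf{true}}\qquad
\sem{c_1;c_2}=\sem{c_1};\sem{c_2}\qquad
\sem{c_1\sqcup c_2}=\sem{c_1}\cup\sem{c_2}\qquad
\sem{c^*}=\sem{c}^*\\[1mm]
\sem{\IFE}=(?B;\sem{c_1})\cup(?\neg B;\sem{c_2})\\[1mm]
\sem{ch{*}}=\big(\wait(\vec0,\mathsf{true},\{ch{*}\});\com(ch{*})\big)
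  \cup\blocked(\{ch{*}\})\\[1mm]
\sem{\evo}=\wait(\vec e,B,\emptyset);{?\neg B}\\[1mm]
\sem{\intr}=(W;{?\neg B})\cup\bigcup_{i\in I}\big(W;\com(ch_i{*});\sem{c_i}\big),
\end{array}
\]
where $W=\wait(\vec e,B,\{ch_i{*}\mid i\in I\})$.

A parallel process always starts from the empty history, as it does in the
proofs of~\cite{HHL}; we return to this convention in Sect.~\ref{sec:scope}.
Thus, for any $w$, the relation $\sem{c_1\|_{cs}c_2}$ takes
$(s_1\uplus s_2,w)$ to $(s_1'\uplus s_2',u)$ iff there are $u_1,u_2$ such that
$\sem{c_i}$ takes $(s_i,\epsilon)$ to $(s_i',u_i)$ for $i=1,2$, and
$u_1\|_{cs}u_2\Downarrow u$.

\section{Hybrid Hoare logic}\label{sec:hhl}

\subsection{Assertions and Triples}
FOD is first-order real arithmetic with atoms
$\Flow_{\vec e}(\vec a,t,\vec b)$, for ODEs of any dimension. Such an atom says
that $p_{\vec a,\vec e}$ is defined at $t$ and has the value $\vec b$ there. It
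is the reachability formula
$(\vec a,0)\langle\dot{\vec x}=\vec e,\dot\tau=1\rangle(\vec b,t)$
of~\cite{HHL}. Conversely, ODE modalities are expressed by $\Flow$ and
quantifiers.

\emph{Assertions} extend FOD by the sorts of trajectories and traces. They have
variables, quantifiers and equality for these sorts, the operations on
trajectories and traces of Sect.~\ref{sec:semantics}, the coordinates of $p(t)$
as real terms, and the synchronization predicate. An atom with an undefined
term is false. A duration is a real term or $\infty$, so quantifying over a
possibly infinite duration is a case distinction. Variables other than the
program variables and $\gamma$ are \emph{logical}. The \emph{discrete fragment}
consists of the assertions that use only real arithmetic, trace variables,
communication events and concatenation.

A relation is \emph{definable} if some assertion defines it. The elementary
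relations are definable, and so are unions and compositions of definable
relations. For definable $R$ we put
\[
[R]Q\define\forall z'.\ R(z,z')\to Q[z'/z],
\]
and we write $[c]Q$ when $R=\sem c$.

In a triple $\spec PcQ$, the free program variables of $P$ and $Q$ lie in
$\var(c)$. The triple is \emph{valid} if, for all values of the logical
variables, $\sem c$ takes configurations satisfying $P$ only to configurations
satisfying $Q$. A precondition is \emph{split} for $c$ if it is a conjunction
of assertions without $\gamma$, each of which mentions program variables of at
most one sequential component of $c$. The conjuncts may share logical
variables.

\subsection{Proof System}

\begin{figure*}
\begin{gather*}
\rul{Atom}{c\text{ atomic}}{\spec{[c]Q}{c}{Q}}\qquad
\rul{Seq}{\spec{P}{c_1}{S}\quad\spec{S}{c_2}{Q}}{\spec{P}{c_1;c_2}{Q}}\qquad
\rul{Rep}{\spec PcP}{\spec{P}{c^*}{P}}\\[2mm]
\rul{IChoice}{\spec{P_1}{c_1}{Q}\quad\spec{P_2}{c_2}{Q}}
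  {\spec{P_1\wedge P_2}{c_1\sqcup c_2}{Q}}\qquad
\rul{Cond}{\spec{P\wedge B}{c_1}{Q}\quad\spec{P\wedge\neg B}{c_2}{Q}}
  {\spec{P}{\IFE}{Q}}\\[2mm]
\rul{Int}{P\to[W;{?\neg B}]Q\qquad
  P\to[W;\com(ch_i{*})]Q_i\ \text{ and }\ \spec{Q_i}{c_i}{Q}
  \ \text{ for all } i\in I}{\spec{P}{\intr}{Q}}\\[2mm]
\rul{Par}{\spec{P_1}{c_1}{Q_1}\qquad\spec{P_2}{c_2}{Q_2}}
  {\spec{P_1[\epsilon/\gamma]\wedge P_2[\epsilon/\gamma]}{c_1\|_{cs}c_2}
  {\exists u_1,u_2.\,Q_1[u_1/\gamma]\wedge Q_2[u_2/\gamma]\wedge
  u_1\|_{cs}u_2\Downarrow\gamma}}\\[2mm]
\rul{Conseq}{P\to P'\quad\spec{P'}{c}{Q'}\quad Q'\to Q}{\spec PcQ}\qquad
\rul{Conj}{\spec{P}{c}{Q_1}\quad\spec{P}{c}{Q_2}}{\spec{P}{c}{Q_1\wedge Q_2}}\\[2mm]
\rul{Inv}{\text{only logical variables are free in }P}{\spec PcP}
\end{gather*}
\caption{The rules of HHL}\label{fig:rules}
\end{figure*}

Fig.~\ref{fig:rules} lists the rules of~\cite{HHL} for the constructs of HCSP.
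To recover the form printed there, distribute each box over the disjuncts of
its relation and eliminate the primed variables by their equations. Rule Atom
then becomes the five axioms Skip, Assign, Input, Output and Cont, and Int
becomes the rule of that name. Durations range over the domain of the solution.
Each rule preserves validity, by the corresponding clause of the semantics.

The implications in Conseq and Int are the \emph{side conditions}. We write
$\vdash\spec PcQ$ if the triple has a derivation whose side conditions are all
valid. FOD has no traces, so a side condition is put to the oracle in encoded
form, as in~\cite{HHL}. An \emph{encoding} is a computable map from assertions
to FOD formulas such that an assertion is valid iff its image is valid.

We also consider the following standard rule, which is sound but is not among
the rules of~\cite{HHL}:
\[
\rul{Exists}{\spec PcQ\qquad a\text{ is a logical variable not free in }Q}
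  {\spec{\exists a.\,P}{c}{Q}}
\]

\section{Continuous relative completeness}\label{sec:continuous}

We first define transitive closure inside the assertion logic. This yields
derivations with valid side conditions, which we then encode in FOD.

\subsection{Transitive Closure}

\begin{lemma}\label{lem:closure}
Let $R$ be a definable binary relation on tuples of reals and traces, possibly
with parameters. Then $R^*$ is definable from $R$ using only the symbols of the
discrete fragment.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:closure}]
Fix a channel $ch$. Put $\bar r=\langle ch!,r\rangle$ for a real $r$, and
$\bar u=u$ for a trace $u$. For a tuple $y=(y_1,\dots,y_k)$, let
\[
\At(w,r,y)\define\exists u,u'.\
  w=u\ \bar r\,\bar y_1\,\bar r\,\bar y_2\cdots\bar r\,\bar y_k\,\bar r\ u' .
\]
In words, $w$ contains a \emph{block} with label $r$ and content $y$. We claim
that $R^*(a,b)$ is equivalent to
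\begin{equation}\label{eq:closure}
\exists w,m.\ \At(w,m,a)\wedge\forall r\ge m.\,\forall y.\
\Big(\At(w,r,y)\to y=b\vee\exists y'.\,\big(R(y,y')\wedge\At(w,r+1,y')\big)\Big).
\end{equation}

Assume~\eqref{eq:closure}. Starting from $a$, it lets us take $R$-steps through
blocks labelled $m,m+1,\dots$ for as long as we have not met $b$. The trace $w$
is finite and so contains only finitely many labels. Hence we meet $b$.

Conversely, let $a=y^0,y^1,\dots,y^l=b$ be an $R$-path. Choose $m$ larger than
every value communicated in any of the traces $\bar y^i_j$. Let $w$ be the
concatenation, for $i=0,\dots,l$, of the blocks with label $m+i$ and content
$y^i$. For $r\ge m$, the event $\bar r$ occurs in $w$ only if $r=m+i$ with
$i\in\{0,\dots,l\}$, and then it occurs exactly $k+1$ times. So $\At(w,r,y)$
forces $r=m+i$ and $y=y^i$, and~\eqref{eq:closure} holds.
\end{proof}

By induction on $c$, it follows that $\sem c$ is definable for every sequential
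$c$. In particular, the weakest liberal precondition $[c]Q$ is an assertion.

\subsection{Derivations with Valid Side Conditions}

\begin{lemma}\label{lem:seq}
If $c$ is sequential and $\spec PcQ$ is valid, then $\vdash\spec PcQ$.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:seq}]
Since $P\to[c]Q$ is valid, it suffices to derive $\spec{[c]Q}{c}{Q}$ for all
$Q$. We use induction on $c$ and apply Conseq freely. For atomic $c$ this is
Atom.
\begin{itemize}
\item Sequence: $[c]Q$ is equivalent to $[c_1][c_2]Q$. Apply Seq with
$S=[c_2]Q$.
\item Choice: $[c]Q$ is equivalent to $[c_1]Q\wedge[c_2]Q$. Apply IChoice.
\item Conditional: $[c]Q\wedge B$ implies $[c_1]Q$, and $[c]Q\wedge\neg B$
implies $[c_2]Q$. Apply Cond.
\item Repetition $c=c_1^*$: the assertion $J=[c]Q$ implies both $[c_1]J$ and
$Q$. Apply Rep to $J$.
\item Interrupt: with $Q_i=[c_i]Q$, the assertion $[c]Q$ is equivalent to
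$[W;{?\neg B}]Q\wedge\bigwedge_i[W;\com(ch_i{*})]Q_i$. Apply Int.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:par}
Let $c$ be parallel and $\spec PcQ$ valid. If $P$ is split, then
$\vdash\spec PcQ$. With rule Exists, the same holds for every $P$.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:par}]
For every process $c$ and split $P$, we construct an assertion $S$ that defines
the configurations reachable by $c$ from $P\wedge\gamma=\epsilon$, and we show
$\vdash\spec{P\wedge\gamma=\epsilon}{c}{S}$. If $c$ is sequential, take
\[
S\define\exists z_0.\ (P\wedge\gamma=\epsilon)[z_0/z]\wedge\sem c(z_0,z)
\]
and use Lemma~\ref{lem:seq}. If $c=c_1\|_{cs}c_2$, regroup $P$ as
$P_1\wedge P_2$ with $P_i$ split for $c_i$. Apply Par to the triples
$\spec{P_i\wedge\gamma=\epsilon}{c_i}{S_i}$ given by induction. By the
semantics of $\|_{cs}$, the resulting postcondition is the required $S$. The
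resulting precondition is equivalent to $P$, so for parallel $c$ we even have
$\vdash\spec PcS$. If $\spec PcQ$ is valid, then so is $S\to Q$, and Conseq
gives the first claim.

For arbitrary $P$, take fresh logical variables $\vec a,w$ and put
$P'\define\vec x=\vec a\wedge P[\vec a/\vec x,w/\gamma]$. This assertion is
split. The triple $\spec{P'}cQ$ is valid, because $c$ ignores the incoming
history, so it is derivable. Now apply Exists, and then Conseq with
$P\to\exists\vec a,w.\,P'$.
\end{proof}

\subsection{Expressing Assertions in FOD}

\begin{lemma}\label{lem:universal}
For each $N$ there is an FOD formula $\In(\vec y,r)$ such that every countable
union of closed subsets of $\RR^N$ equals $\{\vec y\mid\In(\vec y,r)\}$ for
some real $r$.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:universal}]
The ODEs $\dot x=x$ and $(\dot x,\dot y)=(y,-x)$ define $\exp$ and $\sin$ on
$[0,\infty)$. Hence FOD defines $\pi$, the set $\NN=\{k\ge0\mid\sin\pi k=0\}$,
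and the map $k\mapsto4^k$. Let
\[
\Bit(r,k)\define\exists j\in\NN.\ 2j+1\le4^kr<2j+2 .
\]
Let $A\subseteq\NN$, $r=\sum_{i\in A}4^{-i}$ and $k\in\NN$. In $4^kr$, the
terms with $i<k$ are multiples of $4$, and those with $i>k$ add up to at most
$1/3$. So $\Bit(r,k)$ holds iff $k\in A$.

Let $\ulcorner\cdots\urcorner$ be the tupling obtained by iterating the
injection $(i,j)\mapsto(i+j)^2+i$ of $\NN^2$ into $\NN$. Put
\[
\In(\vec y,r)\define\exists k\in\NN.\ \forall m\in\NN.\
\forall\vec a,\vec b\in\NN^N.\
\|m\vec y-\vec a+\vec b\|<1\to\Bit(r,\ulcorner k,m,\vec a,\vec b\urcorner).
\]
Given closed sets $F_0,F_1,\dots$, let $A$ consist of those
$\ulcorner k,m,\vec a,\vec b\urcorner$ for which some point of $F_k$ satisfies
the inequality, and take $r$ as above. If $\vec y\in F_k$, then $k$ is a
witness for $\In(\vec y,r)$. Conversely, let $k$ be a witness. For each
$m\ge1$, choosing $\vec a-\vec b=\lfloor m\vec y\rfloor$ yields a point of
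$F_k$ within $2/m$ of $\vec y$. As $F_k$ is closed, $\vec y\in F_k$.
\end{proof}

\begin{lemma}\label{lem:encode}
There is an encoding $\phi\mapsto\phi^\#$ of assertions in FOD.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:encode}]
First we remove the synchronization predicate. Its initial triples and its
steps are described by equations and comparisons, with finitely many cases for
the channels and ready sets. So they are defined by assertions $\mathsf{Init}$
and $\mathsf{Step}$ that do not use the predicate. A triple $y$ is synchronized
iff $\exists y_0.\,\mathsf{Init}(y_0)\wedge\mathsf{Step}^*(y_0,y)$, and
Lemma~\ref{lem:closure} applies.

Next we replace trajectories and traces by their graphs. Give distinct numbers
to the finitely many sets $X\subseteq V$, ready sets, and symbols
$ch\triangleright$ and $\delta$, and identify them with these numbers. Pad
states with zeros to vectors in $\RR^n$. For a trajectory $p$ over $X$ and
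events $\alpha_1,\dots,\alpha_l$, define
\[
\begin{array}{c}
G(p)=\{(X,t,p(t))\mid t\in\dom p\},\qquad
G(\alpha_1\cdots\alpha_l)=\bigcup_{i=1}^l\{i\}\times H(\alpha_i),\\[1mm]
H(\delta)=\{(\delta,0,0,\vec0)\},\qquad
H(\langle ch\triangleright,v\rangle)=\{(ch\triangleright,0,v,\vec0)\},\\[1mm]
H(\langle d,p,\rdy\rangle)=
  \{(\rdy,X,t,\vec y)\mid(X,t,\vec y)\in G(p),\ t\le d\}.
\end{array}
\]
The map $G$ is injective on each sort. Its values lie in $\RR^{n+2}$ for
trajectories and in $\RR^{n+4}$ for traces. They are countable unions of
compact sets, since every interval is one. We check that the following are
first-order conditions on the membership relations of the sets involved, using
arithmetic, $\NN$ and $\Flow$.
\begin{itemize}
\item[(a)] \emph{Being a graph.} A set is some $G(p)$ iff, for one of the
finitely many $X$, it is $\{X\}$ times the graph of a function that is defined
on an interval with least element $0$, has zero coordinates outside $X$, and is
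continuous. A set is some $H(\alpha)$ iff it is a singleton of one of the two
displayed forms, or it is $\{\rdy\}\times G(p)$ with $\dom p=[0,\infty)$ or
$\dom p=[0,d]$, $d>0$. A set is the graph of a trace iff its first coordinates
form $\{1,\dots,l\}$ for some $l\in\NN$ and each of the $l$ slices is some
$H(\alpha)$. This $l$ is the length of the trace.
\item[(b)] \emph{The operations.} Equality is equality of graphs, the value
$p(t)$ is read from $G(p)$, and $G(\epsilon)=\emptyset$. Traces of one event
are given by the display above. With $l$ the length of $u$, the remaining
operations are
\[
\begin{array}{rcl}
G(p_{\vec a,\vec e})&=&\{(X,t,\vec y)\mid\Flow_{\vec e}(\vec a,t,\vec y)\}
  \quad\text{for an ODE over $X$, padded with zeros},\\
G(p(\cdot+d))&=&\{(X,t,\vec y)\mid t\ge0,\ (X,t+d,\vec y)\in G(p)\},\\
G(p_1\uplus p_2)&=&\{(X_1\cup X_2,t,\vec y_1+\vec y_2)\mid
  (X_i,t,\vec y_i)\in G(p_i)\text{ for }i=1,2\},\\
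G(uu')&=&G(u)\cup\{(i+l,\vec q)\mid(i,\vec q)\in G(u')\}.
\end{array}
\]
Whether an operation is defined depends only on its real arguments and on
domains and variable sets, which are also read from the graphs.
\end{itemize}

Now take the universal closure of $\phi$. Inside each atom, name the subterms
by existentially quantified variables, so that every atom is an FOD atom or an
equation between variables with at most one operation. Replace each trajectory
or trace variable by a real variable $r$, standing for the set
$\{\vec y\mid\In(\vec y,r)\}$ of the appropriate dimension. Restrict its
quantifier by~(a), and translate the equations by~(b). The result is the FOD
sentence $\phi^\#$. Every trajectory and trace has a code by
Lemma~\ref{lem:universal}, and every code admitted by~(a) denotes exactly one
object. By induction on formulas, the translation preserves truth.
\end{proof}

Lemma~\ref{lem:encode} allows all continuous trajectories in traces. The
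encoding of~\cite{HHL} admits only merges of solutions of finitely many given
ODEs. To obtain that reading, add this requirement to~(a), where it is a finite
disjunction of conditions expressed with $\Flow$. Nothing else changes.

\begin{theorem}[Continuous Relative Completeness]\label{thm:continuous}
Let $\spec PcQ$ be valid, with $P$ split if $c$ is parallel. Then the triple is
provable in HHL with an oracle for FOD. If rule Exists is added, every valid
triple is so provable.
\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:continuous}]
Lemmas~\ref{lem:seq} and~\ref{lem:par} give a derivation whose side conditions
$\phi$ are valid. By Lemma~\ref{lem:encode}, the oracle confirms each
$\phi^\#$.
\end{proof}

\subsection{Discussion on Parallel Preconditions}\label{sec:scope}

This subsection is not needed for the completeness proofs. It shows that the
restriction to split preconditions comes from the rules themselves.

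\begin{proposition}\label{prop:exact}
Let $c$ be parallel. The rules of Fig.~\ref{fig:rules} give $\vdash\spec PcQ$
iff there is a split $P'$ such that $P\to P'$ and $\spec{P'}cQ$ are valid.
\end{proposition}
\begin{proof}[Proof for Proposition~\ref{prop:exact}]
Sufficiency follows from Lemma~\ref{lem:par} and Conseq. For necessity we use
induction on the derivation, whose last rule is Conseq, Conj, Inv or Par. For
Conseq, keep the split assertion of the premise. For Conj, conjoin those of the
two premises. For Inv, take $P$ itself. For Par, take $P_1'\wedge P_2'$, where
$P_i'$ is $P_i[\epsilon/\gamma]$ if $c_i$ is sequential and is given by
induction otherwise. In both cases $P_i[\epsilon/\gamma]$ implies $P_i'$, and
every run of $c_i$ from $P_i'$ and the empty history ends in $Q_i$.
\end{proof}

For example, the triple
\[
\spec{x=y}{(x:=x+1)\,\|_\emptyset\,(y:=y+1)}{x=y}
\]
is valid but not derivable. Indeed, a split consequence of $x=y$ holds at
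$(0,0)$ and $(1,1)$, hence also at $(0,1)$, and the run from there violates the
postcondition.

The convention on the empty history is also forced by the rules. Par derives
$\spec{\mathsf{true}}{\pskip\,\|_\emptyset\,\pskip}{\gamma=\epsilon}$, which
would be false if a parallel process appended its trace to an arbitrary
history. No specification is lost by the convention. A triple $\spec PcQ$ is
valid under the appending reading iff the split triple
$\spec{\vec x=\vec a\wedge P[\vec a/\vec x,w/\gamma]}{c}{Q[w\gamma/\gamma]}$,
with $\vec a,w$ fresh, is valid under ours, and Theorem~\ref{thm:continuous}
applies to the latter.

\section{Discrete relative completeness}\label{sec:discrete}

For the discrete part, \cite{HHL} adds two axiom schemes, one for continuous
evolution and one for interrupts. The task is to derive the encoded side
conditions from these axioms and valid formulas of the discrete fragment. We
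need only the scheme for interrupts, and only for postconditions that do not
mention the trace.

\subsection{The Discretization Axiom}

Fix an ODE $\dot{\vec x}=\vec e$ and a point $\vec a$, and let
$p=p_{\vec a,\vec e}$. For $h>0$, let $E$ be the relation that takes
$(\tau,\vec y)$ to $(\tau+h,\vec y+h\vec e(\vec y))$. The Euler polygon $f_h$
is given by
\[
f_h(t)=\vec b\quad\text{iff}\quad\exists\tau,\vec y.\
E^*((0,\vec a),(\tau,\vec y))\wedge\tau\le t<\tau+h\wedge
\vec b=\vec y+(t-\tau)\vec e(\vec y).
\]
By Lemma~\ref{lem:closure}, this is a formula of the discrete fragment. The
proof of that lemma shows that its trace variables need only range over finite
lists of real values. For an arithmetical predicate $O$ on states, the formula
\[
O^\Delta(t)\define\exists\eta_0>0.\ \forall\eta\in(0,\eta_0).\
\exists h_0>0.\ \forall h\in(0,h_0).\
\forall\vec y.\ \|\vec y-f_h(t)\|<\eta\to O(\vec y)
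\]
is therefore discrete too. For arithmetical state predicates $B$ and $Q$, the
interrupt axiom of~\cite{HHL} is the equivalence $\CI\leftrightarrow\DI$ of
\begin{align}
&\forall d\in\dom p\setminus\{0\}.\
  \big(\forall t\in[0,d).\ B(p(t))\big)\to Q(p(d)),\tag{CI}\\
&\forall d>0.\ \big(\forall t\in[0,d).\ B^\Delta(t)\big)\to Q^\Delta(d).\tag{DI}
\end{align}
Written with $\Flow$, the first is an FOD formula. The second is discrete. We
verify the instances that we shall use.

\begin{lemma}\label{lem:euler}
If $B$ is open and bounded and $Q$ is open, then $\CI\leftrightarrow\DI$ holds.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:euler}]
Let $t\in\dom p$. We first recall why $f_h(t)\to p(t)$ as $h\to0$. On the
compact set $K$ of points at distance at most $1$ from $p([0,t])$, let $\vec e$
have Lipschitz constant $L$ and bound $M$. Put $g(s)=\|f_h(s)-p(s)\|+Mh$.
Suppose $f_h(ih)\in K$ and $ih\le s\le\min((i+1)h,t)$. On $(ih,s)$ the
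derivatives of $f_h$ and $p$ differ by at most $L\,g(ih)$, so
$g(s)\le(1+Lh)\,g(ih)$. Take $h$ so small that $Mh\exp(L(t+h))\le1$. Since
$g(0)=Mh$, induction on $i$ shows that the nodes up to time $t$ stay in $K$ and
that $g\le Mh\exp(L(t+h))$ on $[0,t]$. This proves the convergence.

It follows that, for open $O$ and $t\in\dom p$,
\begin{equation}\label{eq:open}
O^\Delta(t)\quad\text{iff}\quad O(p(t)).
\end{equation}
Indeed, if $O$ contains the ball of radius $2\eta_0$ around $p(t)$, then for
small $h$ it contains the ball of radius $\eta_0$ around $f_h(t)$. Conversely,
for fixed $\eta$ and small $h$, the ball of radius $\eta$ around $f_h(t)$
contains $p(t)$.

By~\eqref{eq:open}, CI and DI make the same demand on each positive
$d\in\dom p$. If $d>0$ lies outside $\dom p$, then $p$ is unbounded, so it is
outside $B$ at some time $t<d$ of its domain. By~\eqref{eq:open} again,
$B^\Delta(t)$ fails, and DI makes no demand on $d$.
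\end{proof}

\subsection{Eliminating Differential Equations}

\begin{theorem}[Discrete Relative Completeness]\label{thm:discrete}
Let $\spec PcQ$ be valid, with $P$ split if $c$ is parallel. Then the triple is
provable in HHL from valid instances of $\CI\leftrightarrow\DI$, with an oracle
for the discrete fragment. If rule Exists is added, every valid triple is so
provable.
\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:discrete}]
Given $\vec e$, let $\CI_{\vec e}(\vec a,t,\vec b,\rho)$ be the instance of CI
for the system $\dot{\vec x}=\vec e,\ \dot\tau=1$, the initial point
$(\vec a,0)$, the domain $\|(\vec x,\tau)\|<\rho$ and the postcondition
$(\vec x,\tau)\neq(\vec b,t)$. For all values of the parameters, the domain is
open and bounded and the postcondition is open, so Lemma~\ref{lem:euler}
applies.

The clock $\tau$ has the value $d$ at time $d$. Hence this instance fails iff
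$t>0$, $p_{\vec a,\vec e}(t)=\vec b$, and the clocked solution has norm below
$\rho$ on $[0,t)$. A solution is bounded on any compact part of its domain.
Therefore
\begin{equation}\label{eq:flow}
\Flow_{\vec e}(\vec a,t,\vec b)\quad\text{iff}\quad
(t=0\wedge\vec a=\vec b)\ \vee\
\exists\rho.\ \neg\CI_{\vec e}(\vec a,t,\vec b,\rho).
\end{equation}

In the encoding of Lemma~\ref{lem:encode}, write each $\Flow$ atom as the right
side of~\eqref{eq:flow}. This is again an encoding, and in its formulas ODEs
occur only inside the instances $\CI_{\vec e}$. Take the derivation given by
Lemmas~\ref{lem:seq} and~\ref{lem:par}, and let $\psi$ be one of its side
conditions, so encoded. Let $\psi'$ result from $\psi$ by replacing each
$\CI_{\vec e}$ with the corresponding instance of DI. Then $\psi'$ is discrete.
Since $\psi$ is valid, so is $\psi'$ by Lemma~\ref{lem:euler}, and the oracle
confirms it. Finally, $\psi$ follows from $\psi'$ and these instances of
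$\CI\leftrightarrow\DI$ by replacement of equivalents in first-order logic.
\end{proof}

The argument makes no topological or algebraic assumption on the pre- and
postcondition of the triple, on its loop invariants, or on the domains of its
ODEs.

\section{Conclusion}\label{sec:conclusion}
We have proved the continuous and discrete relative completeness of HHL from
Cook's induction, the closure formula~\eqref{eq:closure}, a universal set, and
the equivalence~\eqref{eq:flow}. The proof also shows which rules matter. Conj,
Inv and the discretization axiom for continuous evolution are never used,
whereas a rule such as Exists is needed for parallel triples whose validity
depends on a relation between the initial states of different components.

\end{document}
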